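# All isomorphisms between Bruhat quotients and between their Hasse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newton determined when two parabolic quotients of Coxeter groups of finite rank are isomorphic in Bruhat order. We determine all the isomorphisms. We do so in arbitrary rank, and for the undirected Hasse graphs as well as the posets. In particular, we compute the automorphism group of the Bruhat order on every parabolic quotient.

## 1. Results

A *diagram* $\Gamma$ is the Coxeter graph of a Coxeter system $(W,S)$, with the nodes of a subset $J$ coloured white and the others black. The set $S$ may have any cardinality. Let $P(\Gamma)=W^J\cong W/W_J$, with the Bruhat order. Its *Hasse graph* is the undirected, unlabelled graph of covering relations.

The poset $P(\Gamma)$ is the restricted product of the posets of the components of $\Gamma$. White components contribute nothing, so in the theorems we assume there are none. If $W$ is finite, then $xW_J\mapsto w_0xW_J$ reverses the order.

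Write $s\sim t$ if $m_{st}\ge3$. An edge is *plain* if $m_{st}=3$ and *heavy* otherwise.

### Previous work

Coulembier [Co] determined when $P(\Gamma)\cong P(\Gamma')$ for finite Weyl groups. Newton [Ne] did so for all finite $S$.

To my knowledge, the automorphism group has been determined in general only for $J=\emptyset$, by van den Hombergh [Ho] and Waterhouse [Wa]. We use their result in the following form.

> **Theorem W** [BB, Theorem 2.3.5]. If $(W,S)$ is irreducible and $3\le|S|<\infty$, an automorphism of the Bruhat order on $W$ fixing $S$ pointwise is the identity or inversion.

For $J\ne\emptyset$, Newton studied how automorphisms act on the elements whose lower interval is a chain. He found the symmetries in (c) and (d) below, and noted that his method does not exclude further automorphisms.

### New results

**Theorem 1.** Every isomorphism between the Hasse graphs of $P(\Gamma)$ and $P(\Gamma')$ becomes a poset isomorphism after composition with the order reversals of finitely many finite factors. If $\Gamma$ is connected, it therefore preserves or reverses the order, and it can reverse the order only if $W$ is finite.

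**Theorem 2.** Let $\Gamma,\Gamma'$ be connected, of any rank. Their Hasse graphs are isomorphic if and only if their posets are. This holds if and only if $\Gamma\cong\Gamma'$ or both pairs $(W,W_J)$ lie on one of the following lines, with the same $n$.

- **(E1)** $(A_{n-1},A_{n-2})$, $(I_2(n),A_1)$ and, for finite even $n$, $(B_{n/2},B_{n/2-1})$, where $4\le n\le\infty$.
- **(E2)** $(B_n,A_{n-1})$, $(D_{n+1},A_n)$, where $3\le n\le\infty$.
- **(E3)** $(H_3,I_2(5))$, $(D_6,D_5)$.

For $n=\infty$, the diagrams of types $A,B,D$ are the increasing unions of the finite ones, with the black node fixed.

The next theorem uses two special shapes.

- A *tail* is a path $s_1,\dots,s_n$ ($n\ge1$) of plain edges, where $s_1$ is the only black node of $\Gamma$. All other edges meeting the path must have label $\infty$ and join $s_n$ to nodes off the path, and there must be at least one such edge. Let $\Gamma^\flat$ be the same Coxeter graph with exactly those off-path neighbours black.
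- A *lollipop* consists of a path $s_1,\dots,s_k$ ($k\ge1$) of plain edges and two further nodes $s,t$. These are joined to $s_k$ by plain edges and to each other by an edge with any label. Only $s_1$ is black.

**Theorem 3.** Let $\Gamma$ be connected, of any rank. Then $\operatorname{Aut}P(\Gamma)=\operatorname{Aut}\Gamma$, except as in the following table.

| | $\Gamma$ | $\operatorname{Aut}P(\Gamma)$ |
|---|---|---|
| (a) | $I_2(m)$, $J=\emptyset$ | $\prod_{0<i<m}\mathbb Z/2$ |
| (b) | rank at least 3, $J=\emptyset$ | $\operatorname{Aut}\Gamma\times\mathbb Z/2$ |
| (c) | $(B_3,A_2)$ or $(H_3,I_2(5))$ | $\mathbb Z/2$ |
| (d) | has a tail | $\operatorname{Aut}\Gamma^\flat$ |
| (e) | lollipop | $(\mathbb Z/2)^2$ |

Poset isomorphisms respect the decomposition into components (§8), so the three theorems describe every isomorphism.

The new statements are Theorem 1, Theorem 2 for graphs and for infinite rank, and Theorem 3 for $J\neq\emptyset$. The extra automorphisms in (e) do not appear in [Ne]. They occur already for $\widetilde A_2/A_2$.

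Section 4 adapts Newton's tools, with short proofs. Section 6 extends Waterhouse's approach of studying elements with equal sets of lower covers. From Newton's classification we use only the existence of the finite isomorphisms (E1)–(E3).

## 2. Preliminaries

Let $P=P(\Gamma)$, with least element $e$. The *coatoms* of $x$ are the elements it covers.

Normalize the simple roots by $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-\kappa_{st}$, where $\kappa_{st}=2\cos(\pi/m_{st})$. Adjoin a vector $\lambda$ with $(\lambda,\alpha_s)=1$ for black $s$ and $0$ for white $s$. Identify $w\in W^J$ with $w\lambda$, and put $x[s]=(x,\alpha_s)$. These coordinates obey the rules of the numbers game:
$$(sx)[s]=-x[s],\qquad (sx)[t]=x[t]+\kappa_{st}x[s]\quad(t\neq s).$$

Call $s$ an *ascent* of $x$ if $x[s]>0$, and a *descent* if $x[s]<0$. Otherwise $s$ fixes $x$. A word *raises* $x$ if its letters, read from right to left, are successive ascents.

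A node outside the support of $x$ is an ascent if it is black or adjacent to the support, and otherwise fixes $x$. Write $P_I$ for the lower set of elements with support in $I\subseteq S$.

We use the following standard facts [BB, Chapters 2 and 4; St, §1].

**(F1)** $P$ is graded by length $\ell$ and is directed. For a positive root $\beta$, we have $s_\beta x>x$ exactly when $(x,\beta)>0$. Every cover $x\lessdot y$ has the form $y=s_\beta x$, also as an equation in $W$.

**(F2)** If $s$ is not an ascent of $x$, then $[e,x]$ is $s$-stable. If it is, then $[e,sx]=[e,x]\cup s[e,x]$, and the coatoms of $sx$ are $x$ and the elements $sy$ with $y\lessdot x$ and $y[s]>0$. In particular, if $x\lessdot p$ and $s$ is a descent of $p$, then $p=sx$ or $s$ is a descent of $x$.

**(F3)** The map $x\mapsto s*x=\max(x,sx)$ preserves order. Composing these maps defines $w*x$ for a word $w$.

**(F4)** Each *$I$-orbit* $W_Ix$ has a least element $o$, its *bottom*. The map $x\mapsto o$ preserves order, so orbits are convex. Colour $I$ so that the black nodes are the ascents of $o$. Then $w\mapsto wo$ identifies the poset of this diagram with the orbit, and lengths add. We call $\ell(w)$ the *height* of $wo$. An element with no ascent in $I$ is greatest in its orbit. An $\{s,t\}$-orbit is a point, a chain of $m_{st}$ elements, or free.

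**(F5)** For a connected diagram with a black node, $P$ is finite exactly when $W$ is [De].

**Lemma 2.1.** If $p$ covers, or is covered by, two distinct elements of an $I$-orbit, then $p$ lies in that orbit.

*Proof.* The elements are $s_\beta p$ and $s_\gamma p$, with $\beta\ne\gamma$ and $s_\beta s_\gamma\in W_I$. For a dominant vector $\mu$ with stabilizer $W_I$, this gives $(\mu,\beta)\beta=(\mu,\gamma)\gamma$. Both sides therefore vanish, and $s_\beta\in W_I$. ∎

**Corollary 2.2.** If $s,t$ are distinct ascents of $x$, the common covers of $sx,tx$ are $stx$ and $tsx$. For a set $I$ of ascents, $W_Ix$ is obtained from $x$ and the elements $sx$, $s\in I$, by repeatedly adjoining common covers of pairs. In particular, the poset and the triple $(x,sx,tx)$ determine $m_{st}$.

**Lemma 2.3.** Let $\delta$ be a combination, with positive coefficients, of positive roots $\gamma_i$. Suppose $(\delta,\gamma_i)\le0$ for all $i$. If $x\in P$ is not orthogonal to all the $\gamma_i$, then $(x,\delta)>0$.

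*Proof.* A counterexample $x$ has $(x,\gamma_i)<0$ for some $i$. Then $s_{\gamma_i}x$ is a shorter counterexample. ∎

**Lemma 2.4.** Let $x=s_\gamma y\lessdot y$, with $\gamma$ positive, and put $c=(x,\gamma)$. If $r\in S$ fixes $y$, then $x[r]=0$ or $x[r]\le-c$.

*Proof.* We have $x=y+c\gamma$, so $x[r]=-c\kappa$, where $\kappa=-(\gamma,\alpha_r)$. By (F2), $\kappa\geq0$.

Suppose $0<\kappa<1$, and put $y'=s_\gamma rx$. This is the reflection of $y$ in the root $\alpha_r+\kappa\gamma$, so $y'<y$. The root
$$\gamma'=-s_\gamma r\gamma=(1-\kappa^2)\gamma-\kappa\alpha_r$$
is positive because $\gamma\neq\alpha_r$. Since $y'=s_{\gamma'}x$ and $(x,\gamma')=c$, we get $x<y'<y$, a contradiction. ∎

## 3. Proof of Theorem 1

Identify the two graphs, and let $d$ be the graph distance. Let the second poset have least element $v$ and length function $\ell'$. Then $\ell=d(e,\cdot)$ and $\ell'=d(v,\cdot)$. Also, $x\le y$ exactly when $d(x,y)=\ell(y)-\ell(x)$, and likewise in the second order.

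Put $n=d(e,v)$ and
$$R=\{x:\ell'(x)=\ell(x)+n\},\qquad F=\{f:\ell(f)=\ell'(f)+n\}=\{f:f\ge v\}.$$
By the triangle inequality, $R$ is a lower set of $P$. For $x\in R$ and $f\in F$,
$$(\ell(f)-\ell(x))+(\ell'(x)-\ell'(f))=2n.$$
Hence $d(x,f)\ge n$. Call $x,f$ *partners* if equality holds. In that case $x\le f$ and $\ell(f)=\ell(x)+n$.

For $x\in R$, both $v*x$ and $x*v$ lie above $v$ and $x$, and have length at most $\ell(x)+n$. So they are partners of $x$ and equal the group products $vx$ and $xv$. By symmetry, left multiplication in the second group gives an injection $F\to R$ sending each element to a partner.

Let $A=\operatorname{supp}v$. We prove by induction on $h$ that every $x\in R$ of length $h$ has exactly one partner, and that its support is disjoint from and nonadjacent to $A$. This is clear for $h=0$.

Write $x=sx'>x'$. If $s\in A$, the induction hypothesis for $x'$ forces $s$ to be black. Then $s\le x$ gives $\ell'(s)=n+1$, while $s\le v$ gives $\ell'(s)=n-1$. So the supports are disjoint.

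If $f$ is a partner of $x$, a reduced word for $f$ is therefore a shuffle of reduced words for $v$ and $x$. Deleting the letters of $A$ recovers $x$. Thus $f$ has only one partner. The injection $F\to R$ now shows that $x$ has only one partner, so $vx=xv$. If $a\in A$ were adjacent to $b\in\operatorname{supp}x$, we would have $ab\le vx$ and $ab\not\le xv$ in $W$. This completes the induction.

It follows that $F=vR$. Hence $v$ is the greatest element of $P_A$. Also, no node $s\notin A$ is adjacent to $A$, since otherwise $sv\in F$. So $A$ is a union of components and $P_A$ is finite.

Reversing the factor $P_A$ moves $v$ to $e$. A graph isomorphism that preserves the least elements preserves order. ∎

## 4. Chainlike elements

Call an element *thin* if it has exactly one coatom. Following [Ne], call $c\neq e$ *chainlike* if $[e,c]$ is a chain. It then has a unique reduced word, coatom $c^-$, and descent $\sigma(c)$. We call $\sigma(c)$ its *letter* and call $c$ a *child* of $c^-$. Distinct children of one element are *siblings*.

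By (F2), for chainlike $c$, the element $sc$ is a child of $c$ exactly when $s$ is an ascent of $c$ but not of $c^-$. This forces $s\sim\sigma(c)$.

A *track* is an induced path $s_1,\dots,s_k$ whose only black node is $s_1$. Put $x_i=s_i\cdots s_1$ and $x_0=e$.

**Lemma 4.1** (Newton). The chainlike elements are the following, taken over all tracks.

1. The *simple* element $x_k$.
2. If $m=m_{s_{k-1}s_k}\ge4$, the *return*. It consists of the elements $c_l=s_l\cdots s_{k-1}x_k$, for those $l<k$ such that the path $s_l,\dots,s_{k-1}$ has only plain edges.
3. If $m\ge5$, the *oscillation*. It consists of the $m-4$ elements $s_kc_{k-1},\ s_{k-1}s_kc_{k-1},\dots$ above $c_{k-1}$ in its $\{s_{k-1},s_k\}$-orbit.

*Proof.* We list the children of each of these elements. A letter outside the support gives a child exactly when the element is simple and the letter extends its track.

The $\{s_{k-1},s_k\}$-orbit of $x_k$ is a chain of $m$ elements with bottom $x_{k-2}$. This gives $c_{k-1}$ and the oscillation. For $l\le k-2$, the element $c_l$ is the top of its $\{s_l,s_{l+1}\}$-orbit.

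Next, $c_l^-[s_{l-1}]=x_l[s_{l-1}]$. This is zero if the edge $s_{l-1}s_l$ is plain, and positive otherwise. Finally, $s_{k-2}$ is an ascent of $c_{k-1}$ and of the whole oscillation, so it gives no child of an oscillation element. ∎

Thus a pair of siblings has one of three types:

- **(D)** both are simple;
- **(B)** $c_{k-1}$ and a simple child of $x_k$;
- **(H)** $s_kc_{k-1}$ and $c_{k-2}$.

In types (B) and (H), the two letters commute.

In a reduced word, every white letter has a neighbour somewhere to its right. Taking a shortest subword that joins $s$ to a black node gives
$$s\in\operatorname{supp}x\iff x\ge c\text{ for some simple }c\text{ with }\sigma(c)=s.\tag{1}$$

We need three invariants. *Intrinsic* means determined by the abstract poset.

**Lemma 4.2.** For chainlike $c,d$, the length $L(c,d)$ of a longest common subword of their reduced words is intrinsic.

*Proof.* By the subword property and (F3), the least length of a common upper bound is the least length of a word containing both words. This equals $\ell(c)+\ell(d)-L(c,d)$. ∎

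We also put $L(e,d)=L(d,e)=0$. For chainlike $c,d$, say that $d$ *branches off* $c$ if $d^-<c$ and $d\not\le c$.

**Lemma 4.3.** If $d$ branches off $c$, then $M(c,d)=m_{\sigma(c)\sigma(d)}$ is intrinsic.

*Proof.* Put $r=\sigma(c)$ and $s=\sigma(d)$. By (F2), $s\ne r$, the letter $s$ is an ascent of $c^-$, and $sc^-\ge d$.

Suppose a cover $y\ge d$ of $c^-$ has two common covers with $c$. One of them, $p$, differs from $ry$. By (F2), $r$ is a descent of neither $y$ nor $p$. So $p=qc$ for some $q\neq r$, and $y=qc^-$. Since $d\le qc^-$ and $d\not\le c^-$, the letter $q$ is a descent of $d$. Hence $q=s$.

Such a $y$ therefore exists exactly when $r\sim s$, and it equals $sc^-$. Now apply Corollary 2.2. ∎

We record the following observation.

**(T)** Let $s,t$ be distinct ascents of a chainlike element $x$. If $q\,stx$ is a thin cover of $stx$, then $q=\sigma(x)$, and $q$ is an ascent of neither $sx$ nor $tx$.

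The second assertion follows from (F2). It forces $q\ne s,t$ and $q\sim s$. Then $x[q]<(sx)[q]\le0$, which proves the first.

For siblings $a,b$ covering $x\neq e$, let $N(a,b)$ be the largest $n$ for which there is a chain $y\lessdot y_1\lessdot\dots\lessdot y_n$, where $y$ covers $a,b$ and all the $y_i$ are thin.

**Lemma 4.4.** We have $N(a,b)>0$ exactly when $\sigma(x)$ fixes $a$ and $b$. In that case the maximal chain is unique for each $y$, and its successive letters are as follows.

- **(D)** $s_k,\dots,s_l$, where $x=x_k$ and $l$ is least such that $s_l,\dots,s_k$ has only plain edges.
- **(B)** $s_k,s_{k-1}$. Here $m_{s_{k-1}s_k}=4$.
- **(H)** $s_{k-1},s_k,s_{k-1},s_{k-2}$. Here $m_{s_{k-1}s_k}=5$.

*Proof.* The coatoms of $y$ are $a,b$, so (T) and (F2) give the first claim.

In type (D), write $y=stx_k$. Then $s$ fixes $y_1$, and $t$ either fixes $y_1$ or is already an ascent of $y$. The other neighbours of the track are already ascents of $y$. The chain therefore continues as the return does in Lemma 4.1.

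In types (B) and (H), the three letters $\sigma(x),\sigma(a),\sigma(b)$ give an orbit of type $(B_3,A_2)$ or $(H_3,I_2(5))$. These orbits have 8 and 12 elements. Each has two elements in its middle rank and one in every other rank, which gives the stated chains. Every other neighbour of the three letters is an ascent of $y$ and remains one along the chain. So it gives no thin cover. ∎

## 5. Comparing two diagrams

Suppose $\Gamma$ has a tail $s_1,\dots,s_n$. Every reduced word of length greater than $n$ ends in $q\,s_n\cdots s_1$, with $q$ black in $\Gamma^\flat$. No braid move can involve the last $n$ letters. By Tits' word theorem and the subword property, $P(\Gamma)$ is therefore the chain $x_0<\dots<x_{n-1}$ placed below a copy of $P(\Gamma^\flat)$, embedded by $w\mapsto wx_n$. Thus $\operatorname{Aut}\Gamma^\flat$ acts faithfully on $P(\Gamma)$, extending the action of $\operatorname{Aut}\Gamma$.

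Now identify one poset $P$ with the posets of two connected diagrams, on node sets $S$ and $T$. Write $\sigma,\tau$ for the two letter functions. Call a chainlike element *bad* if it is simple for exactly one diagram.

**Proposition 5.1.** If there is a bad element, then one of the following holds.

1. $P$ is a chain.
2. The diagrams form a pair (E2) or (E3), or both are $(B_3,A_2)$.
3. One diagram $\Gamma$ has a tail, and changing its identification with $P$ by an element of $\operatorname{Aut}\Gamma^\flat$ removes all bad elements.

*Proof.* Take a shortest bad element $c$. By symmetry, assume it is $T$-simple. Then, for some $k\geq2$,
$$x_i=s_i\cdots s_1=t_i\cdots t_1\quad(i\le k),\qquad c=c_{k-1}=s_{k-1}x_k=t_{k+1}x_k.$$
Throughout, $c_l$ refers to the $S$-return.

**Step 1. The paths $s_1,\dots,s_{k-1}$ and $t_1,\dots,t_{k-1}$ have only plain edges.**

By minimality, they have heavy edges in the same positions. Let $s_{i-1}s_i$ be the last one. Then $d=s_{i-1}x_i=t_{i-1}x_i$ branches off $c_i$, and $M(c_i,d)\ge4$. So $\tau(c_i)\sim t_{i-1}$.

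But the $T$-word of $c_i$ is a walk on a track. It reaches $t_{k+1}$ and then takes $k-1-i$ further steps. It therefore ends at an index at least $i+2$, a contradiction.

**Step 2. The element $c_1$ is $T$-simple, so $c_l=t_{2k-l}\cdots t_1$.**

Otherwise its $T$-track is $t_1,\dots,t_j$, with $j>k$, and $t_{j-1}t_j\cdots t_1$ is one of $c_{k-2},\dots,c_1$. So the last element $h=t_l\cdots t_j\cdots t_1$ of this $T$-return is also one of them.

Comparing lengths gives $l>1$. Hence the edge $t_{l-1}t_l$ is heavy, and $l\ge k$ by Step 1. The element $d=t_{l-1}t_l\cdots t_1$ branches off $h$, with $M(h,d)\ge4$.

In terms of $S$, the element $d$ is a simple child of $x_k$ or is $s_kc$. In either case $M(h,d)=2$, a contradiction.

**Step 3. For $1\le i\le k-2$, the only child of $x_i$ is $x_{i+1}$. Every child $d$ of $x_{k-1}$ has the child $s_{k-1}d=t_{k+1}d$.**

Let $d\ne x_{i+1}$ be a child of $x_i$, where $1\le i<k$. By Step 1, it is simple for both diagrams. Since $M(c_i,d)\ge3$, the element $f=t_{2k-i}d$ is $T$-simple. The $T$-words give
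$$L(f,c_i)=i+1,\qquad L(f,c_i^-)=i.$$
So a longest common subword of the $S$-words of $f,c_i$ starts with $s_i$ and has $i$ further letters. This forces $f=s_id$. Thus $f$ is bad, and minimality gives $i=k-1$.

**Step 4. There is only one black node.**

A black neighbour $t$ of $t_1$ is adjacent to $t_{2k-1}$, because $\sigma(c_1)=\sigma(x_1)$ gives $M(c_1,t)=M(x_1,t)$. Together with Step 3, this shows that $T\setminus\{t_1\}$ is connected.

A second black node would therefore give a $T$-simple element $h\not\ge x_1$ with letter $t_{2k-1}$. Then $L(h,c_1)>L(h,c_1^-)$. This is impossible, since $s_1$ does not occur in the $S$-word of $h$.

**Step 5. If the edge $t_{k-1}t_k$ is heavy, there are two possibilities.**

In this case $\bar c=t_{k-1}x_k$ is $S$-simple, say $\bar c=s_{k+1}x_k$. The situation is symmetric in $S$ and $T$.

The only possible child $g$ of $c$ with $M(g,\bar c)\ge3$ is $s_kc$ for $S$, and $t_kc$ for $T$. So these exist together and coincide. Counting the chainlike elements $\geq g$, and using symmetry, gives
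$$m_{s_{k-1}s_k}=m_{t_kt_{k+1}}+1,\qquad m_{t_{k-1}t_k}=m_{s_ks_{k+1}}+1.$$
If $g$ exists, then $M(g,\bar c)$ also gives $m_{s_ks_{k+1}}=m_{t_{k-1}t_k}$. Both labels are then infinite, and by symmetry all four are.

Thus either all four labels are infinite (the *infinite case*), or they are $4,3,4,3$ in the order displayed (the *finite case*).

**Step 6. If $x_{k-1}$ has a child $d\ne x_k$, the infinite case holds for each of its children.**

Since $s_{k-1}$ does not fix $x_k$, we have $N(x_k,d)=0$. So $t_{k-1}$ is an ascent of $x_k$ or of $d$. The resulting child is a shortest bad element that is $S$-simple.

By Step 3 with $S,T$ exchanged, $t_{k-1}$ is an ascent of every child of $x_{k-1}$. Thus Step 5 applies to each child. Now $M(s_{k-1}d,x_k)$ gives $m_{s_{k-1}s_k}=m_{t_kt_{k+1}}$, which excludes the finite case. The same argument works with any child in place of $x_k$.

**Step 7. The infinite case gives conclusion 3.**

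Let $Z=\{t_{k+1},\dots,t_{2k-1}\}$. Apart from $t_kc$, the only possible child of $c_l$ is $c_{l-1}$. So the edges within $Z$ are plain.

Let $t\notin\{t_1,\dots,t_{2k-1}\}$ be adjacent to $Z$. Its first neighbour on this track gives a $T$-simple element $d$ with letter $t$. By Step 3 and the preceding paragraph, $d$ is a child of $x_{k-1}$ or $x_k$. The latter is impossible, since then $M(c_l,d)=2$ for every $l$.

For every child $d\neq x_k$ of $x_{k-1}$, the value $M(c_l,d)$ is $\infty$ for $l=k-1$ and $2$ otherwise.

Hence $t_1,\dots,t_{k-1}$ is a tail, and the exchange $t_l\leftrightarrow t_{2k-l}$ belongs to $\operatorname{Aut}\Gamma^\flat$. After applying it, every child of $x_{k-1}$ has the same nonsimple child for both diagrams. By Step 1, a shortest remaining bad element would be one of these nonsimple children. So there is none.

From now on, $x_k$ is the only child of $x_{k-1}$. Either the edge $t_{k-1}t_k$ is plain or the finite case holds.

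**Step 8. If $c$ has a sibling, then $k=2$ and $m_{s_1s_2}=4$.**

First suppose that $t_{k-1}t_k$ is plain. Let $b$ be a sibling of $c$, so $M(c,b)=2$. We claim that $t_k$ fixes both $b$ and $c$.

Otherwise write $\{a,a'\}=\{b,c\}$ with $a^+=t_ka>a$. Since $M(a^+,a')\ge3$, we also have $a^+=s_ka$. The element $a^+$ has the child $t_{k-1}a^+$. For $S$, its only possible child is $\sigma(a)a^+$. Therefore
$$m_{s_k\sigma(a)}\ge5,\qquad m_{t_k\tau(a)}=4.$$
If $t_ka'>a'$, then likewise $t_ka'=s_ka'$, and $M(t_ka',a)$ would equal both numbers. So $t_k$ fixes $a'$.

Let $y$ be the common cover of $a,a'$. The coatoms of $t_ky$ are $y$ and $a^+$. The letter $\tau(a)$ is a descent of $y$, fixes $a^+$, and is an ascent of $t_ky$. Thus $t_ky$ has a thin cover. This contradicts (T) for $S$ with $x=a$, because $\sigma(a)$ is an ascent of $a^+$.

The claim follows. Lemma 4.4 now gives $m_{s_{k-1}s_k}=4$ and $2=N(c,b)=k$.

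Next suppose that the finite case holds and $k\ge3$. Lemma 4.4 gives
$$y=s_{k+1}c=t_{k-1}c,\qquad y_1=s_ky=t_ky,\qquad s_{k-1}y_1=t_{k-1}y_1.$$
Starting from $s_{k-2}c=t_{k+2}c$, two applications of Corollary 2.2 to commuting letters give $s_{k-2}y_1=t_{k+2}y_1>y_1$. A third application gives $3=m_{s_{k-2}s_{k-1}}=m_{t_{k+2}t_{k-1}}=2$, a contradiction.

**Step 9. If $c$ has a sibling, conclusion 2 holds.**

By Step 8, $c$ has no children, and $M(b,c)=2$ for each sibling $b$. So $t_3$ is joined only to $t_2$, by a plain edge.

For chainlike $g>x_2$ with $g\neq c$, the two diagrams give $M(g,c)\in\{2,4\}\cap\{2,3\}$. Hence $\sigma(g)\ne s_2$ and $\tau(g)\ne t_2$. No track in either diagram can therefore have a heavy edge after its first edge: the return from the first such edge would reach $s_2$ or $t_2$.

In the finite case, a third child $b$ of $x_2$ would have $N(c,b)=2$ for $S$ and $N(c,b)=1$ for $T$. Since $c,\bar c$ have no children, both diagrams are $(B_3,A_2)$.

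If $t_1t_2$ is plain, two siblings different from $c$, covering an element of length $j$, would have $N=j-1$ for $S$ and $N=j$ for $T$. So there is no further branching, and the diagrams form a pair (E2).

**Step 10. If $c$ has no sibling, conclusion 1 or 2 holds.**

Now $S=\{s_1,\dots,s_k\}$, and $t_{k-1}t_k$ is plain. If $k=2$ or $m_{s_{k-1}s_k}=4$, then $P$ is a chain.

Otherwise $c$ has exactly two children, $a=s_kc$ and $b=c_{k-2}$. By Step 2, $b$ and its children are $T$-simple, so $t_{k+1}$ fixes $b$.

Suppose $t_{k+1}a>a$. The element $a$ has at most one child. If $\tau(a)=t_k$, it would have the two children $t_{k+1}a$ and $t_{k-1}a$. So $a$ is $T$-simple, and the edge $t_kt_{k+1}$ is plain.

The element $g=t_{k-1}t_kt_{k+1}a$ is then chainlike. It lies in the $S$-oscillation and has $\sigma(g)=s_{k-1}$. Thus $M(g,b)$ equals both $3$ and $2$, a contradiction.

Hence $N(a,b)>0$. Its value is $4$ for $S$, and is $2$ or $k+1$ for $T$. So $k=3$, the first diagram is $(H_3,I_2(5))$, and the second contains $(D_6,D_5)$. Both quotients have 12 elements, so this is (E3). ∎

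**Proposition 5.2.** If there is no bad element, there is a diagram isomorphism taking $\sigma(c)$ to $\tau(c)$ for every simple $c$.

*Proof.* Simple elements $c,d$ have the same letter exactly when $L(c,d)$ exceeds both $L(c^-,d)$ and $L(c,d^-)$. Every node ends a track, so we obtain a colour-preserving bijection $S\to T$.

Count the nonsimple chainlike elements whose greatest simple predecessor is $x_k$. By Lemma 4.1, this number and the earlier labels determine the last label of the track. By induction, all labels on tracks are preserved.

For any edge $st$, take a shortest track ending at one of its endpoints, say $s=s_k$. Let $i$ be least such that $t$ is an ascent of $x_i$. Then $tx_i$ is simple. If $i=k$, the edge lies on a track. Otherwise its label is $M(x_k,tx_i)$. So every edge keeps its label, and by symmetry nonedges are preserved. ∎

**Proposition 5.3.** Let $\Gamma\ne(H_3,I_2(5))$ be connected. An automorphism $\phi$ of $P(\Gamma)$ fixing all simple elements fixes all chainlike elements.

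*Proof.* Otherwise, by Lemma 4.1, $\phi$ exchanges siblings $a=s_kc_{k-1}$ and $b=c_{k-2}$.

A child $g$ of $a$ has $M(g,b)=3$, whereas a child $g$ of $b$ has $M(g,a)=2$. So neither has children, and $m_{s_{k-1}s_k}=5$. If $k\ge4$, the edge $s_{k-3}s_{k-2}$ is heavy. The element $d=s_{k-3}x_{k-2}$ is then fixed, but $M(a,d)\neq M(b,d)$. So $k=3$.

Write $1,2,3$ for the nodes of the track. Put $c=2321$, so $a=3c$ and $b=1c$. Choose another node $q$ adjacent to the track. By (1), $\phi$ preserves supports, so we may assume $S=\{1,2,3,q\}$.

Let $i$ be least such that $q$ is an ascent of $x_i$, and put $d=qx_i$. From $M(a,d)=M(b,d)$ we get $m_{q3}=m_{q1}$. Hence $i\le2$.

*Case $i\le1$.* Let $X$ be the set of covers of $c$ involving $q$. Let $Y$ be the set of their coatoms other than $c$.

The covers of $a$ involving $q$ are $qa$ and the elements $3p$ with $p\in X$. Their coatoms other than $a$ form the disjoint union
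$$X\sqcup\{3x:x\in Y,\ x[3]>0\}.$$
The analogous statement holds for $b$. So $Y$ has as many elements with ascent $3$ as with ascent $1$.

Each $x\in Y$ has a reduced word obtained from $2321$ by inserting $q$ and deleting a digit. We check that $x[3]>0$ implies $x[1]>0$.

- If the left $2$ is deleted, then $x$ has descent $3$ or equals $q321$. For $q321$, an ascent $3$ requires $q\sim3$. Then $q\sim1$, and $1$ is an ascent.
- If $3$ is deleted, then $x=2q21$, which has ascent $1$.
- If the right $2$ is deleted, then $x=23w$ with $w\in\{q1,1q\}$. Here $x[1]>w[1]+w[2]\ge0$.
- If $1$ is deleted, it is an ascent because it is black.

However, $Y$ contains an element with ascent $1$ and descent $3$. It is $3q21$ if $q\sim3$. Otherwise $q$ is black and adjacent only to $2$, and it is $32q1$. This contradicts the count.

*Case $i=2$.* Now $q$ is white and adjacent only to $2$.

If $m_{q2}\ge4$, then $g=12d$ is chainlike and $L(g,b)=4$. But $\phi(g)$ is $12d$ or $q2d$, so $L(\phi(g),a)=3$, a contradiction.

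If $m_{q2}=3$, the covers of $c$ involving $q$ are $qc$ and $p=23d$. The cover $3p$ of $a$ has the thin cover $23p$. The covers of $b$ involving $q$ are $qb$ and $1p$. A thin cover of either would use a non-ascent of $b$, namely $1$ or $2$. But $1$ is a descent of both, $2$ fixes $1p$, and $2$ is an ascent of the coatom $qc$ of $qb$. So neither has a thin cover, again a contradiction. ∎

## 6. Twins

Distinct elements with the same coatoms are *twins*.

**Lemma 6.1.** Twins $u,v$ have unique descents $s,t$, with $s\ne t$. They are the two elements of some height $j$, where $1\le j<m_{st}$, in a free $\{s,t\}$-orbit. This orbit contains all their coatoms.

*Proof.* Choose descents $s$ of $u$ and $t$ of $v$. Since $su\lessdot v$ and $u\neq v$, (F2) gives $s\ne t$. Since also $tv<u$, the two $\{s,t\}$-orbits have the same bottom by (F4). Lemma 2.1 puts all the coatoms in this orbit, and the rest follows. ∎

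**Lemma 6.2.** If $u=sz$ and $v=tz$ are distinct thin covers of $z$, then $[e,z]$ is a chain.

*Proof.* Take a counterexample with $\ell(z)$ least, over all diagrams.

The vector $\nu=(u+v)/2$ is dominant. Indeed, $\nu[s]=\kappa_{st}z[t]/2\geq0$, similarly $\nu[t]\geq0$, and no other node is a descent of $u$ or $v$.

Descend from $z$ through thin elements to the first element $y$ with at least two coatoms. Let $I$ consist of the descents of $u$, $v$ and the elements of $[y,z]$.

If $r\in I$ and $x\lessdot y$, then $rx$ lies below one of those elements, by (F2). Since $\ell(rx)\le\ell(y)$, it lies below $y$. Thus
$$x\lessdot y,\quad r\in I,\quad x[r]>0\quad\Longrightarrow\quad rx=y.\tag{2}$$

*Reduction to a finite orbit.* Let $q$ be a descent of $y$, and let $x=s_\beta y=y+c\beta$ be any coatom other than $qy$, with $\beta$ positive. We claim that
$$(\alpha_q,\beta)>0.\tag{3}$$

Otherwise $\xi=(qy+x)/2$ pairs nonpositively with $\alpha_q$ and $\beta$. By (2), it does so with every $\alpha_r$, $r\in I$. The vector $\xi-\nu$ is a nonnegative combination of these roots and pairs nonpositively with each of them. Lemma 2.3, applied to $qy$ and $x$, gives $(\xi,\xi-\nu)>0$, a contradiction.

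By (3), $q$ is the only descent of $y$. By (2), $x$ has no ascent in $I$, and by (F2) it has descent $q$. So $W_Ix$ is finite and nontrivial, and $x$ lies outside $O=W_Iz$. In particular, $O$ is not a lower set, so its bottom $o$ is not $e$.

By minimality, $u,v$ are chainlike siblings in $O$. Thus $I$ consists of the track $s_1,\dots,s_k$ of $z$ in $O$, together with $s,t$. It is connected, so $W_I$ is finite by (F5).

*A norm bound.* Let a subscript $I$ denote orthogonal projection onto the span of the $\alpha_r$, $r\in I$. The vector $\delta=\beta-\beta_I$ is the average of the positive roots $w\beta$, $w\in W_I$. Hence $(y,\delta)=(\nu,\delta)\ge0$.

If $(\beta,\delta)>0$, it follows that $(x,\delta)>0$. If $(\beta,\delta)\le0$, Lemma 2.3 gives the same conclusion. Since $(x,\beta)=c$, this says
$$c^2>|x_I|^2-(x,y_I).$$
Both $\nu_I$ and $y-\nu$ are nonnegative combinations of the $\alpha_r$, $r\in I$. So $(x,y_I)\le0$, and
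$$|x_I|<c.\tag{4}$$

*Moving to the bottom.* Write $y=go$, with $g$ a reduced word. By (F2), $x=gx'$ for a coatom $x'=o+c\gamma$ of $o$, where $\gamma=g^{-1}\beta$ and $g$ raises $x'$. In particular, $x'[s_1]>0$.

Put $I'=I\setminus\{s_1\}$ and $K=\{r\in I':x'[r]\ne0\}$. Lemma 2.4 gives $x'[r]\le-c$ for $r\in K$.

Neither the word of $u$ over $o$ nor that of $v$ can raise $x'$, since this would produce a second coatom. A word among these two that avoids $K$ would raise $x'$, because the coordinates of $x'$ and $o$ on its letters are positively proportional. So both words meet $K$.

The fundamental weights of the finite diagram $I'$ satisfy $(\omega_r,\omega_{r'})\ge0$ and $|\omega_r|^2\ge\frac12$. Moreover, $|\omega_r|^2<1$ only if $r$ is an end node of a component of type $A$. The two norm statements follow inductively from the Schur complement formula
$$|\omega_r|^{-2}=2-\sum_{r'\sim r}\kappa_{rr'}^2|\omega'_{r'}|^2,$$
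where $\omega'$ refers to $I'\setminus\{r\}$.

By (4), the projection $x'_{I'}=\sum_{r\in K}x'[r]\omega_r$ has norm less than $c$. Hence $K=\{r\}$, where $r$ is an end node of a type $A$ component of $I'$. Since $r$ occurs in both words, it belongs to $\{s_2,\dots,s_k\}$.

This excludes sibling types (D) and (H), and type (B) with $k\ge3$. It leaves a path $I=\{s_1,s_2,s_3\}$ with
$$\kappa=\kappa_{s_1s_2}\ge\sqrt2,\qquad m_{s_2s_3}=3,\qquad r=s_2.$$

*The last case.* The coordinates of $x'$ on $I$ are $(A,-C,0)$, with $C\ge c$. Since $s_3s_2s_1$ does not raise $x'$, we have $\kappa A\le C$. Therefore $g=s_1$, and (3) gives $(\gamma,\alpha_{s_1})<0$. Also $(\gamma,\alpha_{s_2})\le-1$ and $(\gamma,\alpha_{s_3})=0$.

The vector
$$\delta'=\gamma+\kappa\alpha_{s_1}+2\alpha_{s_2}+\alpha_{s_3}$$
thus satisfies the hypothesis of Lemma 2.3. But $(x',\delta')=c+\kappa A-2C\le0$, a contradiction. ∎

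## 7. Automorphisms fixing the chainlike elements

**Proposition 7.1.** Let $\Gamma$ be connected and of finite rank, with $J\neq\emptyset$. Suppose an automorphism $\phi\ne\mathrm{id}$ of $P(\Gamma)$ fixes all chainlike elements. Then $\Gamma$ is a lollipop, and $\phi$ exchanges $stx_k$ and $tsx_k$.

*Proof.* We use induction on $|S|$. Let $u$ be a shortest moved element, and put $v=\phi(u)$. They are twins. Any element of their length that has no twin is fixed.

By §6, they have height $j$, with $2\le j<m_{st}$, in a free $\{s,t\}$-orbit $O$. Let $z$ be its bottom. Write $a_i=(tst\cdots)z$ and $b_i=(sts\cdots)z$, with $i$ letters in the brackets, and choose notation so that
$$a=a_{j-1},\qquad b=b_{j-1},\qquad u=sa,\qquad v=tb.$$
The automorphism exchanges $u,v$, and the situation is symmetric in $s,t$.

Call the nodes other than $s,t$ *outer*. For outer $q$, the coordinate $w[q]$ weakly increases as $w$ goes up in $O$. For $2\le i<m_{st}$, each of $a_{i-1}-a_i$ and $b_{i-1}-b_i$ involves both $\alpha_s$ and $\alpha_t$.

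Call a triple $w\lessdot w'\lessdot p$ *straight* if $[w,p]$ has three elements. By (F2), $(w,w',qw')$ is straight whenever $w\lessdot w'$, the letter $q$ fixes $w$, and $q$ is an ascent of $w'$.

**Step 1. Let $q$ be an outer neighbour of $s$ or $t$. If $(a_{i-1},a_i,qa_i)$ is straight, with $1\le i<j$, then $i=j-1$ and $q\not\sim s$.**

Let $E(w,w')$ count straight triples beginning with $w,w'$. Let $\rho(w)$ count the outer ascents of $w$.

A cover $p$ of $u$ with descent $s$ also covers $sp\gtrdot a$, so $(a,u,p)$ is not straight. Every other cover is $tu$ or $q'u$ with $q'$ outer. By (F2) and Lemma 2.1,
$$E(a,u)=\rho(u)-\rho(a),\qquad E(b,u)\ge\rho(u)-\rho(b),$$
where each right side counts the straight triples ending in some $q'u$. Symmetrically,
$$E(b,v)=\rho(v)-\rho(b),\qquad E(a,v)\ge\rho(v)-\rho(a).$$

The automorphism gives $E(a,u)=E(a,v)$ and $E(b,v)=E(b,u)$. Adding, both inequalities must be equalities. So every straight triple $(b,u,p)$ has $p=q'u$, and every straight triple $(a,v,p)$ has $p=q'v$, with $q'$ outer.

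If $(a_{i-1},a_i,p)$ is straight, then so is $(b_i,b_{i+1},sp)$, by (F2) and Lemma 2.1. The symmetric statement also holds. Iterating up to height $j$ gives $gq=q'g$ in $W$, where $g=\cdots ts$ has $j-i$ letters. Hence $q'=q$, and $q$ commutes with every letter of $g$. This proves the step.

**Step 2. Suppose an outer node $q$ is an ascent of exactly one of $a,b$, or is an ascent of both with $qa,qb$ fixed. Then $m_{qs}=m_{qt}$. If also $q\sim t$ and $b[q]>0$, then $s$ is a descent of $qb$.**

We first show that $\phi$ exchanges $qu,qv$ and fixes whichever of $qa,qb$ are covers of $a,b$.

If $q$ is an ascent of both, then $qu$ has the three coatoms $u,qa,qb$. So it has no twin, and $\phi(qv)=qu$.

If $q$ is an ascent of $b$ only, then $(a,v,qv)$ is straight. Hence $\phi(qv)=q'u$, and comparing coatoms gives $\phi(qb)=q'b$. If $q'\neq q$, then $qb,q'b$ are twins of height one. By Lemma 6.2 they are chainlike, hence fixed. So $q'=q$.

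The remaining case is symmetric. Applying the same argument to $\phi^{-1}$ gives the exchange.

Next let $(w,w')$ be $(b,u)$, or be $(u,sv)$ with $sv\neq tu$. Suppose $w[q]>0$. We claim:
$$\text{if }qw,w'\text{ have two common covers, then }s\text{ is a descent of }qw.\tag{5}$$

Take a common cover $p\ne qw'$. The only descent of $w'$ is $s$, and its coatoms lie in $O$. If $p$ had a descent $r\ne s$, then $p=rw'$ and $qw=rw''$ for some $w''\lessdot w'$. Lemma 2.1 would give $w''=w$ and $r=q$, which is excluded. So $s$ is a descent of $p$. If $qw=sp$, it would cover both $w$ and $sw'$, again contrary to Lemma 2.1. Now (F2) proves (5).

To prove $m_{qs}=m_{qt}$, we may assume $q\sim s$. We have $\phi(sv)\in\{sv,tu\}$. If $\phi(sv)=tu$, Corollary 2.2 gives the equality.

Otherwise $qu,sv$ have two common covers, because $qv,sv$ do. By (5), $qu$ is the top of a free $\{q,s\}$-orbit. Both coatoms of $u$ then lie in that orbit. This is impossible because $b-u$ involves $\alpha_t$.

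Finally, if $q\sim t$ and $b[q]>0$, then $qb,v$ have two common covers. So do $qb,u$, and (5) applies.

**Step 3. No outer neighbour of $s$ or $t$ fixes $z$.**

Suppose $q\sim t$ fixes $z$. Then $(z,a_1,qa_1)$ is straight, so $j=2$ and $q\not\sim s$. Thus $q$ is an ascent of $a$ but not of $b$, contradicting Step 2.

**Step 4. If a descent $r$ of $z$ is adjacent to both $s,t$, then $j=2$, the elements $z,sz,tz$ are simple, and $m_{rs}=m_{rt}=3$.**

No alternating word of length $j$ in $s,t$ raises a coatom of $z$, since that would give an extra coatom of $u$ or $v$. So each $x\lessdot z$ is either fixed by $s,t$ or, after possibly exchanging $s,t$, satisfies
$$x[t]<0,\qquad (tx)[s]\le0.\tag{6}$$
Also, Lemma 2.3 gives
$$w[r]+w[s]+w[t]>0\quad\text{unless all three coordinates vanish}.\tag{7}$$

A coatom $x\neq rz$ would have descent $r$. Then $x$, or $tx$ in case (6), would violate (7). So $z$ is thin.

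Put $x=rz$. We may assume that $x$ is fixed by $s,t$ or satisfies (6). In both cases the $\{r,t\}$-orbit of $z$ is a chain. By Step 1, $r$ cannot be an ascent of $a_1$, so it fixes $a_1$. If $j\ge3$, the straight triple $(a_1,a_2,ra_2)$ contradicts Step 1. Hence $j=2$.

Suppose (6) holds. Then $m_{rt}\ge4$ and $(tx)[r]\le0$. Applying (7) to $tx$ forces $x[s]>0$. So $x$ is the bottom of a free $\{r,s\}$-orbit, and $r$ is an ascent of $b$ but not of $a$.

Step 2 now gives $m_{rs}=m_{rt}\ge4$. It also says that $s$ is a descent of $rb=rsrx$, which requires $m_{rs}=3$. This is a contradiction.

Thus $s,t$ fix $x$. By symmetry, $r$ fixes both $sz$ and $tz$, so $m_{rs}=m_{rt}=3$. These two elements are thin, hence chainlike by Lemma 6.2. Since $s\sim t$, they have type (D).

**Step 5. Every descent of $z$ is adjacent to both $s,t$.**

A descent adjacent to neither would also be a descent of $u$. So suppose $r\sim t$ and $r\not\sim s$.

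Assume first that $r$ is an ascent of both $a,b$. Then $a_{j-2}[r]=b[r]>0$, so $j\ge3$. The element $rb$ has two descents and hence no twin.

The element $ra$ has coatoms $a$ and $ra_{j-2}$. If it had a twin, then $a,a_{j-2}$ would lie in one $\{r,p\}$-orbit for some node $p$. This is impossible because their difference involves both $\alpha_s,\alpha_t$. So $ra,rb$ are fixed, contradicting Step 2.

Step 2 also excludes $r$ being an ascent of exactly one of $a,b$. So it is an ascent of neither. Since it is not a descent of $u$,
$$b[r]<u[r]=a[r]=0<v[r].$$
Thus $rv$ is thin. Its $\{r,t\}$-orbit is a chain containing $rb,b,v,rv$, so $m_{rt}\ge4$.

The image $\phi(rv)=r'u$ is a thin cover of $u$. Hence $r'$ is an ascent of $u$ but of neither $a$ nor $b$. It follows that $r'\sim s$ and $z[r']<b[r']\le0$.

Now $z$ has two descents, so Step 4 gives $r'\not\sim t$. By symmetry, $m_{r's}\ge4$. Lemma 2.3 therefore applies to
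$$\delta=\alpha_r+\sqrt2\,\alpha_t+\sqrt2\,\alpha_s+\alpha_{r'}.$$
But $(z,\delta)\le a_1[r]+b_1[r']\le0$, a contradiction.

**Step 6. The element $z=x_k$ is simple, and $r=s_k$ is the only outer neighbour of $s$ or $t$.**

Let $K$ be the component containing $s,t$ in the graph of ascents of $z$. By Corollary 2.2, $\phi$ preserves $W_Kz\cong W_K$ and fixes its atoms. If $|K|\ge3$, Theorem W says that $\phi$ acts there by inversion. So, whatever the size of $K$, Steps 3–5 apply to every edge of $K$.

If $z=e$, Step 3 gives $K=S$, contrary to $J\neq\emptyset$. Thus $z=x_k$ is simple. Every $q\in K$ gives a simple child of $z$ fixed by $r=s_k$, and $r$ is the only neighbour of $K$ outside $K$.

Suppose $q\in K\setminus\{s,t\}$, and put $y=sqz$. Its unique thin cover is $ry$. The elements $ry,ty$ have two common covers, so their images $rqsz,qstz$ do as well.

Let $p$ cover both images. If $p$ has a descent other than $r$, comparison of supports gives $p=trqsz$. Its coatoms are then $rqsz$ and $tqsz\ne qstz$, a contradiction. So $r$ is a descent, and $p=rqstz$. There is thus only one common cover. Hence $K=\{s,t\}$.

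**Step 7. The diagram is a lollipop.**

By (1), $\phi$ preserves $P_{S\setminus\{s\}}$ and $P_{S\setminus\{t\}}$. Their diagrams are connected and have a white leaf, so they are not lollipops. By induction, $\phi$ fixes both posets pointwise.

Suppose $\Gamma$ is not a lollipop. Then some $s_l$ has a neighbour $q$ that either lies outside $\{s_1,\dots,s_k,s,t\}$, or equals $s_{l-1}$ and is joined to $s_l$ by a heavy edge. Choose $l$ maximal, and put $h=x_{l-1}[s_l]>0$. The coordinate rules give
$$z[s_i]=0\quad(l\le i<k),\qquad z[r]=-h,\qquad \kappa_{qs_l}z[q]\ge h.$$

Put $y=s_{k-1}\cdots s_l\,qz$, meaning $qz$ when $l=k$. Then $y\ge z$, $y[r]\ge0$, and the support of $y$ omits $s,t$.

The elements $sy,ty,rsy$ are fixed. Since $tsy\ge tsz$ and $tsy\not\ge stz$, we have $\phi(tsy)=sty$. The pair $rsy,tsy$ has two common covers. But, by Lemma 2.1 and the subword property in the $\{r,s,t\}$-orbit of $y$, the only possible common cover of $rsy,sty$ is $rsty$. This is the final contradiction. ∎

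## 8. Conclusion

**Proof of Theorem 2.** Theorem 1 reduces the statement to posets.

By Propositions 5.1 and 5.2, nonisomorphic diagrams with isomorphic posets form a pair (E2) or (E3), unless the poset is a chain. If it is a chain, Lemma 4.1 shows that each diagram is a path whose only black node is an end. Only its last edge can be heavy, and its label can exceed $4$ only in rank two. This gives (E1).

Conversely, the finite isomorphisms are constructed in [Ne, §2]. For $n=\infty$, both posets in (E1) are $\mathbb N$. The isomorphisms in (E2) replace the occurrences of the black generator of $B_n$ alternately by the two fork ends of $D_{n+1}$, starting from the right with the black one. They are compatible as $n$ grows, so they pass to the union. ∎

**Proof of Theorem 3.** Suppose first that $J=\emptyset$. By Corollary 2.2, an automorphism induces a diagram automorphism on the atoms. In rank two, each two-element level can be exchanged independently. In higher rank, apply Theorem W to all finite connected subdiagrams with at least three nodes. This gives (a) and (b).

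The posets in (c) have exactly one level with two elements, and all other levels are singletons. So their automorphism groups have order two.

In the remaining cases, let $\phi$ be an automorphism. Compare the standard identification of $P$ with its transport by $\phi$. By Propositions 5.1 and 5.2, we may multiply $\phi$ by elements of $\operatorname{Aut}\Gamma$, or of $\operatorname{Aut}\Gamma^\flat$ if there is a tail, so that it fixes all simple elements. By Proposition 5.3, it then fixes all chainlike elements. By (1), it preserves every $P_I$.

If $\phi\ne\mathrm{id}$, Proposition 7.1 shows that every sufficiently large finite connected subdiagram is a lollipop. No lollipop properly contains another, so $\Gamma$ is itself a lollipop. This proves (d) and the general case.

For a lollipop, the levels of lengths $k+1$ and $k+2$ are
$$\{sx_k,tx_k\}\quad\text{and}\quad\{stx_k,tsx_k\}.$$
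Each element of the second covers both elements of the first. So the transposition $\psi$ of $sx_k,tx_k$, fixing everything else, is an automorphism. It commutes with the diagram symmetry $\theta$. By Proposition 7.1, $\theta\psi$ is the only nontrivial automorphism fixing all chainlike elements. Hence $\operatorname{Aut}P=\{1,\theta,\psi,\theta\psi\}$. ∎

**Disconnected diagrams.** The reduction to components used in [Co, Ne] applies to individual isomorphisms, in any rank.

Link two atoms $p,q$ if $M(p,q)\ge3$, or if $L(c,d)>0$ for some chainlike $c\ge p$ and $d\ge q$. This relation is intrinsic. The equivalence classes it generates are the sets of black nodes of the components.

The factor belonging to a class consists of the elements all of whose atoms lie in that class. The corresponding coordinate of $x$ is the greatest element of that factor below $x$. Every poset isomorphism is therefore a bijection between the components together with isomorphisms of the factors, and these are given by Theorems 2 and 3.
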